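\documentclass[12pt,twoside]{amsart}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\bn}{\mathbb N}
\newcommand{\bt}{\mathbb T}
\newcommand{\cm}{\mathcal M}
\newcommand{\cw}{\mathcal W}
\newcommand{\peil}{\mathbf{Weil}_1}
\newcommand{\coil}{\mathbf{Weil}_{\mathrm{co}}}
\newcommand{\en}{\operatorname{End}(\cm)}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\id}{\mathrm{id}}

\title{The Free Tangent Structure, One Direction at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

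The tangent bundle can be axiomatised by a list of natural transformations, or described through Weil algebras. A theorem of Leung says that the two descriptions agree: tangent structures on a category $\cm$ correspond to strong monoidal functors $\peil\to\en$ preserving certain limits.

We give a short, self-contained proof. The iterated tangent functor $T^n$ has $n$ partial additions. We show that the maps into the corresponding Weil algebra are freely generated, under these additions, by the maps whose monomials have no variable in common. Functoriality, monoidality and uniqueness then all follow from one induction principle.

\tableofcontents

\section{Introduction}

A tangent vector to a manifold $M$ can be projected to its base point, added to another vector at that point, or lifted to $T^2M$. Rosick\'y \cite{rosi} and Cockett and Cruttwell \cite{cocr} turned such operations into the axioms of a \emph{tangent structure}. In synthetic differential geometry \cite{kock}, the same operations come from homomorphisms of Weil algebras.

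Leung \cite[Theorem 6.1]{free}, \cite[Theorem 14.1]{leung} proved that a tangent structure on $\cm$ amounts to a strong monoidal functor
\[
F\colon\peil\to\en
\]
preserving certain limits. This result underlies Garner's embedding theorem \cite{garner} and the definition of tangent $\infty$-categories \cite{bbc}. The difficulty is to construct $F$. Leung chooses a decomposition of each map of Weil algebras, and then compares the decompositions of $f$, $g$ and $g\circ f$ through a series of reductions and two auxiliary maps, $\Omega$ and $\Gamma$. A further argument shows that $F$ is defined on every map. The later accounts known to us, including the sketch in \cite{garner}, rely on his proof for this construction.

Our proof does not compare decompositions. A map into $nW=\bn[y_1,\dots,y_n]/(y_i^2)$ is a finite family of labelled monomials, which we call \emph{simple} if no two of them share a variable. On simple maps, $F$ is given by an elementary normal form. \textbf{Proposition \ref{extension}} extends it to all maps into $nW$ by the single formula \eqref{formula}, used in one direction at a time, in such a way that all $n$ partial additions are preserved. Each equation that $F$ must satisfy is then checked on simple maps and seen to pass to sums. This gives \textbf{Theorem \ref{main}}. Beyond basic facts about limits, the only result we quote is the Coxeter presentation of the symmetric groups.

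Several ingredients are due to others. From Leung we take the use of graphs, the description of a map by its monomials (his ``circles''), the reduction to the codomain $nW$, and the idea of splitting a map at a shared variable. Our simple maps are his maps with no intersecting circles. Cruttwell and Lucyshyn-Wright \cite{clw} observed that the lift and the flip are governed by finite sets and surjections, and Lemma \ref{simple} extends this observation to the projection and the zero section. The interchange law for partial additions is familiar from double vector bundles \cite{mack}. Our contribution is the freeness statement and its use in place of the comparison arguments.

Finally, \cite{free} describes $\peil$ in two inequivalent ways: by the tensor products of the algebras $W^n$ in \S3.4, and by all cographs in \S4.2. The first is the category for which the theorem is now quoted \cite{garner}, and for it we prove the theorem with no further hypothesis. For the second, the statement is false unless some additional limits exist (Proposition \ref{counter}). Our proof covers that category too, under exactly the necessary hypothesis.

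\section{Tangent Structure}

We regard $\en$ as a strict monoidal category under composition, written as $\otimes$ or by juxtaposition. As in \cite{cocr,garner}, limits in $\en$ are understood to be pointwise.

\subsection{The axioms}

An \emph{additive bundle} is a commutative monoid in a slice category. A morphism of additive bundles is a commuting square that preserves addition and zero.

\begin{definition}[\cite{cocr}]\label{tangent}
A \emph{tangent structure} $\bt=(T,p,\eta,+,l,c)$ on $\cm$ consists of an endofunctor $T$ and natural transformations as follows.
\begin{itemize}
\item[(T1)] The map $p\colon T\to1$ has pullback powers $T^{(n)}$, preserved by every $T^m$. It is an additive bundle with addition $+\colon T^{(2)}\to T$ and zero $\eta\colon1\to T$. In particular $p\circ\eta=\id$.
\item[(T2)] The maps $l\colon T\to T^2$ and $c\colon T^2\to T^2$ give morphisms of additive bundles $(l,\eta)\colon p\to Tp$ and $(c,\id)\colon Tp\to pT$. That is, they preserve addition and
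\[
Tp\circ l=\eta\circ p,\qquad l\circ\eta=\eta\otimes\eta,\qquad pT\circ c=Tp,\qquad c\circ T\eta=\eta T.
\]
\item[(T3)] We have $c\circ c=\id$, \ $c\circ l=l$, \ $Tl\circ l=lT\circ l$, and
\[
cT\circ Tc\circ cT=Tc\circ cT\circ Tc,\qquad Tl\circ c=cT\circ Tc\circ lT.
\]
\item[(T4)] The map $T{+}\circ\langle l\circ\pi_1,\eta T\circ\pi_2\rangle\colon T^{(2)}\to T^2$ is an equaliser of $Tp$ and $\eta\circ p\circ Tp$.
\end{itemize}
An \emph{isomorphism} of tangent structures is a natural isomorphism $T\to T'$ commuting with $p,\eta,+,l,c$.
\end{definition}

Number the factors of $T^n$ from the left. For $\gamma\in\{p,\eta,l,c\}$, write $\gamma_j$ for a map $T^{j-1}\gamma T^b$, and call such maps \emph{elementary}.

\subsection{Partial additions}

For any endofunctor $Q$, the map $T^{i-1}pQ$ is an additive bundle, by (T1). Given $x,y\colon R\to T^iQ$, put
\[
e_ix=T^{i-1}(\eta\circ p)Q\circ x,\qquad
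x+_iy=T^{i-1}{+}Q\circ\langle x,y\rangle\quad\text{when }e_ix=e_iy.
\]
Each non-empty fibre of $e_i$ is a commutative monoid under $+_i$, whose zero is the common value of $e_i$ on that fibre. In particular, the maps $R\to T^n$ carry operations $e_i$ and $+_i$ for $1\le i\le n$.

\begin{lemma}\label{sums}
Let $x,y\colon R\to T^n$, with $x+_iy$ defined.
\begin{itemize}
\item[(a)] Precomposition preserves $+_i$. For $z\colon R'\to T^m$ we have
\begin{align*}
(x+_iy)\otimes z&=(x\otimes z)+_i(y\otimes z),\\
z\otimes(x+_iy)&=(z\otimes x)+_{m+i}(z\otimes y).
\end{align*}
\item[(b)] We have $p_i(x+_iy)=p_ix$. For every other elementary $\gamma$ out of $T^n$,
\[
\gamma(x+_iy)=\gamma x+_{i'}\gamma y,
\]
where $i'$ is the position to which $\gamma$ moves the $i$th factor. Here $c$ exchanges its two positions, and $i'=i+1$ for $\gamma=l_i$.
\item[(c)] For $j\ne i$, the operation $e_j$ commutes with $e_i$ and preserves $+_i$. Moreover
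\[
(x+_jy)+_i(x'+_jy')=(x+_ix')+_j(y+_iy')
\]
for any four maps $R\to T^n$ for which the four inner sums are defined.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Pairings into the pullbacks $T^{i-1}T^{(2)}Q$ are preserved by precomposition, and by whiskering with $T^m$ on either side. Now use $x\otimes z=xT^m\circ Rz$ and $z\otimes x=T^mx\circ zR$.

(b) If $\gamma$ does not act on the $i$th factor, this is naturality. Otherwise it is a whiskered copy of $p\circ{+}=p\circ\pi_1$, or of the additivity of $l$, of $c$, or of $c^{-1}=c$.

(c) The statements about $e_j$ are naturality. The equation is symmetric in $i$ and $j$, so assume $i<j$ and put $Q=T^{j-i-1}T^{(2)}T^{n-j}$. The operations $e_i$ and $+_i$ are natural in $Q$. Naturality with respect to the two projections of $T^{(2)}$ gives
\[
\langle x,y\rangle+_i\langle x',y'\rangle=\langle x+_ix',\,y+_iy'\rangle\colon R\to T^iQ.
\]
Naturality with respect to $+\colon T^{(2)}\to T$ turns this into the required equation.
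\end{proof}

\section{Weil Algebras}

\subsection{Two categories of algebras}

Our algebras are commutative augmented $\bn$-algebras, presented by an ordered list of generators of augmentation zero. Maps are homomorphisms that preserve the augmentation. Let $W=\bn[x]/(x^2)$. The coproduct $A\otimes B$ is presented by the generators and relations of $A$ followed by those of $B$. The product $A\times B$ has the further relations $ab=0$, for $a$ a generator of $A$ and $b$ a generator of $B$. We write $W^n$ for the $n$-fold product and $nW$ for the $n$-fold coproduct, so that $W^0=0W=\bn$.

\begin{definition}
The category $\peil$ has as objects the algebras $W^{n_1}\otimes\dots\otimes W^{n_r}$. The category $\coil$ has as objects all the algebras built from $\bn$ and $W$ using $\otimes$ and $\times$. Both contain all maps between their objects, and are symmetric strict monoidal under $\otimes$. \emph{From now on $\cw$ denotes either of these categories.}
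\end{definition}

If $B$, $B'$, $A_1$, $A_2$ and $A_1\times A_2$ lie in $\cw$, then
\begin{equation}\label{found}
\vcenter{\xymatrix{
B\otimes(A_1\times A_2)\otimes B'\ar[r]\ar[d] & B\otimes A_1\otimes B'\ar[d]\\
B\otimes A_2\otimes B'\ar[r] & B\otimes B'
}}
\end{equation}
is a pullback, because tensoring with a free $\bn$-module of finite rank preserves limits of modules. These are the \emph{foundational pullbacks}. Leung takes $B'=\bn$. By the symmetry of $\otimes$, every square \eqref{found} is isomorphic to one of that form, so the same functors preserve them.

\subsection{The structure maps}\label{structure}

We use the names from Definition \ref{tangent} for the following maps.
\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Map} & \textbf{Action on generators}\\
\hline
$p\colon W\to\bn$ & $x\mapsto0$\\
$\eta\colon\bn\to W$ & (no generators)\\
$+\colon W^2\to W$ & $x_1\mapsto y$, \ $x_2\mapsto y$\\
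$l\colon W\to2W$ & $x\mapsto y_1y_2$\\
$c\colon2W\to2W$ & $x_1\mapsto y_2$, \ $x_2\mapsto y_1$\\
\hline
\end{tabular}
\end{center}
With $nW$ in place of $T^n$ and $W^n$ in place of $T^{(n)}$, they satisfy all the equations in (T1)--(T3), as one sees on generators. For example, both sides of the additivity of $l$ send $x_1$ and $x_2$ to $y_1y_2$. Both sides of the last equation in (T3) send $x_1$ to $y_2y_3$ and $x_2$ to $y_1$.

We define elementary maps, and the operations $e_i$ and $+_i$ on maps $A\to nW$, by the same formulas as before, using the foundational pullback $(i-1)W\otimes W^2\otimes(n-i)W$. The map corresponding to the one in (T4) is
\[
v=l\pi_1+_2\eta_1\pi_2\colon W^2\to2W,\qquad x_1\mapsto y_1y_2,\quad x_2\mapsto y_2.
\]
It is an isomorphism onto the span of $1,y_2,y_1y_2$. Hence we have an equaliser
\begin{equation}\label{equal}
\xymatrix@C+1.5em{W^2\ar[r]^-{v} & 2W\ar@<.5ex>[r]^-{p_2}\ar@<-.5ex>[r]_-{\eta\circ p\circ p_2} & W.}
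\end{equation}

\section{Graphs}

\subsection{Independent sets}

The \emph{graph} of an object $A$ of $\cw$ has one vertex $a$ for each generator $x_a$, and distinct vertices $a,b$ are adjacent when $x_ax_b=0$. Thus $\otimes$ is disjoint union and $\times$ is graph join, and the graphs of the objects of $\coil$ are the cographs. By induction on its construction, every object is uniquely a tensor product of objects with connected non-empty graph. Each such factor is either $W$ or a product of two objects other than $\bn$.

Let $\ind(A)$ be the poset of \emph{independent sets} of $A$, that is, the sets of pairwise non-adjacent vertices, including $\emptyset$. They index the monomial basis of $A$. For $S\in\ind(A)$, let
\[
\pi_S\colon A\to|S|W
\]
keep the generators in $S$, in their given order, and send the others to zero.

\subsection{Limits over independent sets}

Let $\bt$ be a tangent structure. For $S'\subseteq S$, applying $p$ at the positions in $S\setminus S'$ gives a map $T^{|S|}\to T^{|S'|}$. We obtain a diagram in $\en$ indexed by $\ind(A)^{\mathrm{op}}$.

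\begin{definition}
The algebra $A$ is \emph{admissible} for $\bt$ if this diagram has a limit which is preserved by every $T^m$. We write $T^A$ for the limit and $\pi_S\colon T^A\to T^{|S|}$ for its projections.
\end{definition}

\begin{lemma}\label{limits}
\begin{itemize}
\item[(a)] If $A$ and $B$ are admissible, then so is $A\otimes B$, with limit $T^AT^B$ and projections $\pi_S\otimes\pi_{S'}$. Every object of $\peil$ is admissible.
\item[(b)] Suppose that the limits exist for the three corners of \eqref{found} other than the top left. Then a limit for the top left corner is the same thing as a pullback of these three limits.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\ind(A\otimes B)=\ind(A)\times\ind(B)$, and for every $m\ge0$,
\[
T^mT^AT^B=\lim_S\,T^{m+|S|}T^B=\lim_S\,\lim_{S'}\,T^{m+|S|+|S'|}.
\]
The algebra $W^n$ is admissible by (T1), with limit $T^{(n)}$.

(b) An independent set cannot meet both $A_1$ and $A_2$. So the poset for the top left corner is the union of two downward closed subsets, the posets for $B\otimes A_1\otimes B'$ and $B\otimes A_2\otimes B'$. Their intersection is $\ind(B\otimes B')$. A cone over the union is therefore a pair of cones that agree on the intersection.
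\end{proof}

\section{The morphisms of $\cw$}

\subsection{Expressing maps using terms}

Let $f\colon A\to nW$ be a map. Write each $f(x_a)$ as a sum of monomials $y_U=\prod_{i\in U}y_i$, with repetitions in place of coefficients. Each summand gives a \emph{term} $(a,U)$ of $f$, and we say that this term \emph{contains} the indices $i\in U$. Repeated terms count as different members of the family of terms, and we identify $f$ with this family.

There is no cancellation over $\bn$. Hence a finite family of pairs $(a,U)$ with $U\ne\emptyset$ is a map if and only if
\begin{equation}\label{meet}
U\cap U'\neq\emptyset\ \text{ for all members $(a,U)$, $(a',U')$ with $a,a'$ equal or adjacent.}
\end{equation}
In particular, every subfamily of a map is a map. The operations have the following descriptions.
\begin{itemize}
\item The map $e_if$ is obtained by deleting the terms that contain $i$.
\item The map $f+_ig$ consists of the terms of $f$ containing $i$, the terms of $g$ containing $i$, and one copy of the common remainder $e_if=e_ig$.
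\item Elementary maps act on one term at a time, and $f\otimes g$ consists of the terms of $f$ together with the renumbered terms of $g$.
\end{itemize}
It follows that Lemma \ref{sums}(a) and (b) also hold in $\cw$. (Precomposition preserves sums because they are defined by pairing into a pullback.)

\begin{definition}
A map $A\to nW$ is \emph{simple} if each index lies in at most one of its terms.
\end{definition}

\begin{lemma}[Induction on terms]\label{induction}
If a set of maps $A\to nW$ contains the simple maps and is closed under all the sums $+_i$, then it contains every map $A\to nW$.
\end{lemma}

\begin{proof}
If $i$ lies in two terms of $f$, one of which is $t$, then
\[
f=(f\setminus\{t\})+_i(e_if\cup\{t\}),
\]
and both summands have fewer terms than $f$.
\end{proof}

\begin{example}
Writing a map $W\to3W$ as the image of $x$, we have
\[
y_1y_2+y_1y_3+y_2y_3=(y_1y_2+_2y_2y_3)+_1(y_1y_3+_3y_2y_3).
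\]
This example of Leung's has other such expressions. The next proposition shows that they all have the same value in any tangent structure.
\end{example}

For the rest of this section, fix a tangent structure $\bt$ on $\cm$.

\subsection{Extending from simple maps}

\begin{proposition}\label{extension}
Fix $A$, $n$ and an endofunctor $R$. Let $\varphi$ be a function from the simple maps $A\to nW$ to the maps $R\to T^n$, commuting with every $e_i$. Then $\varphi$ extends uniquely to a function on all maps $A\to nW$ that preserves every $e_i$ and every $+_i$.
\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{induction}. For existence, let $H_k$ be the set of maps in which each index $i>k$ lies in at most one term. Thus $H_0$ consists of the simple maps, $H_n$ consists of all maps, and each $H_k$ is closed under taking subfamilies. By induction on $k$, we extend $\varphi$ to $H_k$ so that it preserves every $e_j$, and every sum $f+_jg\in H_k$ with $j\le k$. The case $k=0$ is the hypothesis.

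Suppose that $\varphi$ has been extended to $H_{k-1}$, and let $f\in H_k$. For a term $t$, let $f^t$ be the result of deleting from $f$ all the terms that contain $k$, other than $t$. Then $f^t\in H_{k-1}$ and $e_kf^t=e_kf$. So all the maps $\varphi(f^t)$ lie in the commutative monoid under $+_k$ whose zero is $\varphi(e_kf)$. In this monoid, define
\begin{equation}\label{formula}
\varphi(f)=\sum_{t\in f}\varphi(f^t).
\end{equation}
If $t$ is not a term of $f$ containing $k$, then $f^t=e_kf$, and the summand $\varphi(f^t)$ is the zero. We may therefore either restrict or enlarge the range of $t$.

First restrict it to the terms that contain $k$. This shows that \eqref{formula} agrees with the old $\varphi$ on $H_{k-1}$. It also shows that $+_k$ is preserved, since the summands for $f+_kg$ are those for $f$ together with those for $g$. The operation $e_k$ is preserved by construction.

Now let $h\in H_k$. We may assume that $h$ has a term, since otherwise $h\in H_{k-1}$. For each subfamily of $h$, enlarge the range in \eqref{formula} to all $t\in h$. On these subfamilies, $(-)^t$ deletes a fixed set of terms. Hence $(e_jh)^t=e_j(h^t)$, and if $h=f+_jg$ then $h^t=f^t+_jg^t$. The inductive hypothesis and Lemma \ref{sums}(c) now give, for $j\neq k$,
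\[
e_j\varphi(h)=\sum_te_j\varphi(h^t)=\sum_t\varphi\big((e_jh)^t\big)=\varphi(e_jh),
\]
and, when $h=f+_jg$ with $j<k$,
\[
\varphi(h)=\sum_t\big(\varphi(f^t)+_j\varphi(g^t)\big)
=\Big(\sum_t\varphi(f^t)\Big)+_j\Big(\sum_t\varphi(g^t)\Big)=\varphi(f)+_j\varphi(g).\qedhere
\]
\end{proof}

\subsection{Simple maps $mW\to nW$}

\begin{lemma}\label{simple}
The simple maps $mW\to nW$ are exactly the composites of elementary maps. Two such composites that are equal in $\cw$ are also equal in $\en$. Hence there is a strict monoidal functor $F_0$ from these maps to $\en$, sending $W$ to $T$ and each of $p,\eta,l,c$ to its namesake.
\end{lemma}

\begin{proof}
We bring composites to a normal form, using only equations that hold in both categories.

By (T3) the $c_j$ satisfy the Coxeter relations of the symmetric group, so each permutation $\sigma$ determines a composite of $c_j$'s. From (T2) and (T3) we have
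\begin{gather*}
p_jc_j=p_{j+1},\qquad p_{j+1}c_j=p_j,\qquad \eta_j=c_j\eta_{j+1},\\
l_{j+1}c_j=c_jc_{j+1}l_j,\qquad l_jc_j=c_{j+1}c_jl_{j+1},
\end{gather*}
and maps acting at disjoint positions commute, up to renumbering. Repeated use of these equations gives two rules.
\begin{itemize}
\item[(i)] For $\gamma\in\{p,l\}$, we have $\gamma_j\circ\sigma=\sigma'\circ\gamma_{\sigma^{-1}(j)}$ for some permutation $\sigma'$.
\item[(ii)] Inserting $\eta$ at any position is the same as inserting it at the right-hand end and then applying a permutation.
\end{itemize}

Define $\lambda_k\colon T\to T^k$ by $\lambda_0=p$, $\lambda_1=\id$, and $\lambda_{k+1}=l_1\circ\lambda_k$ for $k\geq1$. Since $Tl\circ l=lT\circ l$, we have $l_j\circ\lambda_k=\lambda_{k+1}$ for every $j\le k$. Since $c\circ l=l$, it follows that $\lambda_k$ is fixed by all permutations. So is $\eta^{\otimes s}$, because $c\circ T\eta=\eta T$. We also have
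\begin{equation}\label{rules}
l_1\circ\lambda_k=\lambda_{k+1},\quad p_1\circ\lambda_k=\eta^{\otimes(k-1)}\circ\lambda_0\quad(k\ge1),\qquad
l\circ\eta=\eta^{\otimes2},\quad p\circ\eta=\id.
\end{equation}
Only the second equation is new, and it is trivial for $k=1$. For $k\ge2$, use $\lambda_k=T\lambda_{k-1}\circ l$ and $pT\circ l=pT\circ c\circ l=\eta\circ p$ to obtain $p_1\circ\lambda_k=\lambda_{k-1}\circ\eta\circ p=\eta^{\otimes(k-1)}\circ p$.

A \emph{normal form} is an expression
\[
\sigma\circ(\lambda_{k_1}\otimes\dots\otimes\lambda_{k_m}\otimes\eta^{\otimes s}).
\]
The identity is one. We claim that a normal form followed by an elementary map can be rewritten as a normal form. This is clear for $c_j$, and follows from (ii) for $\eta_j$. For $p_j$ or $l_j$, rule (i) moves the map past $\sigma$ onto an output of a single factor $\lambda_k$ or $\eta$. As $\lambda_k$ is fixed by permutations, we may choose $\sigma$ so that this is the first output of that factor. Now apply \eqref{rules}, and move any new factors $\eta$ to the right by (ii). This proves the claim, so every composite has a normal form.

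In $\cw$, the normal form sends $x_a$ to $0$ if $k_a=0$. Otherwise it sends $x_a$ to $y_U$, where $U$ is the image under $\sigma$ of the outputs of the $a$th factor. By \eqref{meet}, the maps so obtained are exactly the simple ones. Such a map determines the numbers $k_a$ and $s$. It also determines $\sigma$ up to permutations of the outputs of each $\lambda_{k_a}$ and of $\eta^{\otimes s}$, and these do not change the value in $\en$.
\end{proof}

\section{From Weil algebras back to Tangent Structure}

\subsection{The classification}

\begin{theorem}\label{main}
Let $\cm$ be a category. Consider the strong monoidal functors $F\colon\peil\to\en$ such that
\begin{itemize}
\item[1)] $F$ preserves the foundational pullbacks \eqref{found};
\item[2)] $F$ preserves the equaliser \eqref{equal}.
\end{itemize}
The assignment
\[
F\longmapsto(FW,Fp,F\eta,F{+},Fl,Fc)
\]
is an equivalence from the groupoid of these functors and their monoidal natural isomorphisms to the groupoid of tangent structures on $\cm$.

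The same holds with $\coil$ in place of $\peil$, if one restricts to the tangent structures for which every object of $\coil$ is admissible.
\end{theorem}

By Lemma \ref{limits}(a), both statements concern the tangent structures for which every object of $\cw$ is admissible. We prove them together, suppressing the coherence isomorphisms of strong monoidal functors.

\subsubsection{Step 1: The tangent structure of a functor}

Let $F$ satisfy 1) and 2), and put $T=FW$. By 1) and induction on $n$, the functor $T^mF(W^n)=F(mW\otimes W^n)$ is the $n$th pullback power of $T^mp$. Again by 1), $F$ preserves the pairings that occur in the axioms and in the sums $+_i$. So $F$ preserves these sums, and it carries the equations of \ref{structure} to those of (T1)--(T3). Condition 2) is (T4). Thus $F$ gives a tangent structure.

Next, the maps $F\pi_S$ exhibit $FA$ as the limit $T^A$. This is clear when the graph of $A$ has no edges, since $\ind(A)$ then has a largest element. Otherwise $A$ is the top left corner of a square \eqref{found} whose other corners have fewer vertices, and the claim follows by induction from 1) and Lemma \ref{limits}(b).

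Apply this to $mW\otimes A$. The independent sets containing all the vertices of $mW$ suffice to compute the limit, so $T^m$ preserves the limit $T^A$. Hence every object of $\cw$ is admissible.

\subsubsection{Step 2: Defining $F$ on maps $A\to nW$}

Conversely, let $\bt$ be a tangent structure for which every object of $\cw$ is admissible. Put $FA=T^A$. We choose this limit for each connected $A$, taking $T^{(n)}$ for $W^n$ and $T$ for $W$, and use Lemma \ref{limits}(a) for the other objects. Then $F\bn=1$, $F(A\otimes B)=FA\otimes FB$, and $F(nW)=T^n$.

Let $f\colon A\to nW$ be simple. By \eqref{meet}, the vertices $a$ with $f(x_a)\ne0$ form an independent set $S$, and $f=g\circ\pi_S$ for a unique simple $g$. Define
\begin{equation}\label{base}
F(g\circ\pi_S)=F_0g\circ\pi_S.
\end{equation}
Since the maps $\pi_S$ form a cone, enlarging $S$ does not change the right-hand side. So \eqref{base} holds for every independent $S$ and every simple $g\colon|S|W\to nW$. It follows that
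\begin{equation}\label{elem}
F(\gamma\circ f)=\gamma\circ Ff\qquad\text{for elementary }\gamma
\end{equation}
whenever $f$ is simple. In particular $F$ commutes with each $e_i=\eta_i\circ p_i$ on simple maps. By Proposition \ref{extension}, it extends to all maps $A\to nW$ so as to preserve all sums.

Suppose that \eqref{elem} holds for $f$ and $f'$, and that $f+_if'$ is defined. If $\gamma\neq p_i$, then Lemma \ref{sums}(b), in both categories, gives
\[
F\big(\gamma(f+_if')\big)=F(\gamma f)+_{i'}F(\gamma f')=\gamma Ff+_{i'}\gamma Ff'=\gamma F(f+_if').
\]
If $\gamma=p_i$, the two ends of this equation are $F(\gamma f)$ and $\gamma Ff$, which agree. By Lemma \ref{induction}, \eqref{elem} holds for all $f$. By Lemma \ref{simple}, therefore,
\begin{equation}\label{post}
F(g\circ f)=F_0g\circ Ff\qquad\text{for all $f\colon A\to mW$ and simple $g\colon mW\to nW$.}
\end{equation}

\subsubsection{Step 3: Arbitrary maps and functoriality}

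For $f\colon A\to B$, the maps $F(\pi_S\circ f)$ with $S\in\ind(B)$ form a cone, by \eqref{post}. Define $Ff\colon T^A\to T^B$ by
\begin{equation}\label{general}
\pi_S\circ Ff=F(\pi_S\circ f).
\end{equation}
For $B=nW$ this agrees with Step 2. By \eqref{base} we have $F\pi_S=\pi_S$, so $F$ preserves identities.

Now fix $f\colon A\to B$. We show that $F(g\circ f)=Fg\circ Ff$ for all $g\colon B\to C$. By \eqref{general}, we may assume that $C=nW$. As functions of $g$, both sides preserve sums, because $F$ and precomposition do. So by Lemma \ref{induction} we may assume that $g$ is simple, say $g=g'\circ\pi_S$ with $g'$ simple. Then \eqref{post}, \eqref{general} and \eqref{base} give, in turn,
\[
F(g\circ f)=F_0g'\circ F(\pi_S\circ f)=F_0g'\circ\pi_S\circ Ff=Fg\circ Ff.
\]

\subsubsection{Step 4: Tensors and limits}

We show that $F(f\otimes g)=Ff\otimes Fg$. After composing with the projections $\pi_S\otimes\pi_{S'}$, we may assume that the codomains are $mW$ and $nW$. By Lemma \ref{sums}(a), both sides preserve sums in each variable. Using Lemma \ref{induction} twice, we may assume that $f$ and $g$ are simple. The equation then follows from \eqref{base}, since $F_0$ is strict monoidal. Thus $F$ is a strict monoidal functor.

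By \eqref{base}, $F$ sends $p,\eta,l,c$ and the projections of $W^2$ to their namesakes. It does the same for $+$, since ${+}=\pi_1+_1\pi_2$ in both categories.

Each side $q$ of a square \eqref{found} satisfies $\pi_S\circ q=\pi_S$ for all independent sets $S$ of its codomain. So $Fq$ is the canonical map between the two limits, and 1) follows from Lemma \ref{limits}(b). Finally, $Fv=l\pi_1+_2\eta_1\pi_2$ is the map in (T4), which gives 2). Hence $F$ satisfies both conditions, and its tangent structure is $\bt$.

\subsubsection{Step 5: Uniqueness}

Let $F$ and $F'$ satisfy 1) and 2). A monoidal natural isomorphism $F\to F'$ restricts at $W$ to an isomorphism of their tangent structures. Conversely, let $\theta\colon FW\to F'W$ be such an isomorphism.

A monoidal natural transformation extending $\theta$ must be $\theta^{\otimes n}$ at $nW$. By Step 1, its component at $A$ must then be the isomorphism $\theta_A\colon FA\to F'A$ of limits determined by
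\[
F'\pi_S\circ\theta_A=\theta^{\otimes|S|}\circ F\pi_S.
\]
Composing with the projections shows that these components satisfy $\theta_{A\otimes B}=\theta_A\otimes\theta_B$.

It remains to check that $F'f\circ\theta_A=\theta_B\circ Ff$ for $f\colon A\to B$. Again we may assume that $B=nW$. The equation holds for simple $f$, which is a projection $\pi_S$ followed by elementary maps. It passes to sums, since these are preserved by $F$, by $F'$, by precomposition and by $\theta^{\otimes n}$. Lemma \ref{induction} completes the proof of Theorem \ref{main}.\qed

\subsection{The hypothesis for cographs}

The restriction in the last sentence of Theorem \ref{main} cannot be dropped. The functor $A\mapsto A\otimes-$ from $\peil$ to $\operatorname{End}(\peil)$ satisfies 1) and 2), since each algebra is a free $\bn$-module of finite rank. So $T=W\otimes-$ defines a tangent structure on $\peil$.

\begin{proposition}\label{counter}
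This tangent structure does not arise from a strong monoidal functor on $\coil$ that preserves foundational pullbacks.
\end{proposition}

\begin{proof}
Such a functor would provide a pullback of $T\to1\leftarrow T^2$. Its value at $\bn$ would be a product $P$ of $W$ and $2W$ in $\peil$. Let
\[
C=W\times2W=\bn[x,y_1,y_2]/(x^2,y_1^2,y_2^2,xy_1,xy_2),
\]
and let $q\colon P\to C$ be the comparison map. Every map from an object of $\peil$ to $C$ lifts uniquely along $q$.

Lifting maps from $W$ gives square-zero elements $x',y_1',y_2'$ of $P$ over the generators of $C$. Lifting the maps $W^2\to C$ given by the pairs $(x,y_i)$ shows that $x'y_i'=0$. So $q$ has a section $s$. Since $qsq=q$, uniqueness of lifts gives $sq=\id$. Hence $P\cong C$, which has rank $5$.

The rank of $W^{n_1}\otimes\dots\otimes W^{n_r}$ is $\prod(n_i+1)$, so $P=W^4$. But the augmentation ideal of $W^4$ has square zero, whereas $y_1y_2\ne0$ in $C$. This is a contradiction.
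\end{proof}

\begin{remark}
This example does not depend on our convention that limits are pointwise. Since $\bn$ is initial in $\peil$, evaluation at $\bn$ is right adjoint to the formation of constant functors. It therefore preserves every limit that exists in $\operatorname{End}(\peil)$.
\end{remark}

\end{document}
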